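# Hotelling's $T^2$ statistic with skewed heavy tails in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Hotelling's $T^2$ statistic, after a deterministic correction tending to one, is approximately $F$-distributed uniformly in $1\le p<n$ if and only if the entries are centered and in the domain of attraction of the normal law. No symmetry is assumed. We also compute the correction to first order.

## 1. Introduction and main results

The spectral theory of large sample covariance matrices, begun by Marčenko and Pastur [9], makes it possible to study classical multivariate tests when the dimension is comparable to the sample size. We consider the test of Hotelling [7].

Let $X_{ij}$ be i.i.d. copies of a nondegenerate real r.v. $X$. Let $1\le p<n$ and $\mathbf s_j=(X_{1j},\dots,X_{pj})^T$, with sample mean $\bar{\mathbf s}$. Put
$$
\mathcal S=\frac1n\sum_{j=1}^n(\mathbf s_j-\bar{\mathbf s})(\mathbf s_j-\bar{\mathbf s})^T,\qquad T^2=n\bar{\mathbf s}^T\mathcal S^{-1}\bar{\mathbf s},\qquad \mathcal T_{n,p}=\frac{n-p}{np}T^2,
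$$
with $T^2=0$ if $\mathcal S$ is singular. For centered normal $X$, the statistic $\mathcal T_{n,p}$ has the Fisher law $F_{p,n-p}$. Define
$$
\mathcal E_{n,p}(\lambda)=\sup_x\big|P(\mathcal T_{n,p}\le(1+\lambda)x)-P(F_{p,n-p}\le x)\big|.
$$
Recall that $X$ is in the domain of attraction of the normal law (DAN) when $\ell(x)=EX^2I(|X|\le x)$ is slowly varying.

For $p=1$, Giné, Götze and Mason [6] characterized the normal limit of Student's statistic by the conditions $X\in\mathrm{DAN}$ and $EX=0$. Wang and Zhou [15] did the same for the chi-square limit of $T^2$ in fixed dimension. Pan and Zhou [11] proved the central limit theorem for $T^2$ when $p/n\to c\in(0,1)$ and $EX^4<\infty$.

The closest work is that of Li, Pan and Zhou [8]. For symmetric $X$, they show that $\mathcal E_{n,p}(0)\to0$ is equivalent to DAN when $\limsup p/n<1$, and that it holds for every $p<n$ when the variance is finite. Without symmetry they prove it when $p/n\to c\in(0,1)$, $EX=0$ and $x^{5/2}P(|X|>x)\to0$. They also show that it fails for centered Pareto laws of index in $(2,5/2]$, and that it holds for certain nonsymmetric laws with symmetric tails of index above $12/5$.

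We show that within DAN the only possible failure is a deterministic bias, whatever the dimension.

**Theorem 1.** *The following are equivalent.*

*(i) $X\in\mathrm{DAN}$ and $EX=0$.*

*(ii) There are constants $\lambda_{n,p}$ with $\max_{p<n}|\lambda_{n,p}|\to0$ and $\max_{p<n}\mathcal E_{n,p}(\lambda_{n,p})\to0$.*

*In particular, under (i), whenever $p\to\infty$ and $n-p\to\infty$,*
$$
\frac{\mathcal T_{n,p}-1-\lambda_{n,p}}{\sqrt{2/p+2/(n-p)}}\xrightarrow{D}N(0,1).
$$

To describe the bias, choose $a_n\to\infty$ with $a_n^2\sim n\ell(a_n)$, and set
$$
\Theta(x)=P(X>x)-P(X<-x),\qquad \mu(x)=\int_x^\infty\Theta(u)\,du,\qquad \mu^*(x)=\sup_{u\ge x}|\mu(u)|,
$$
$$
\kappa_n=\frac n{a_n^3}\int_0^{a_n}x\mu^*(x)\,dx,\qquad b_n=E\,\frac{\sum_{i\ne j\le n}X_{1i}X_{1j}}{\sum_{i\le n}X_{1i}^2}\quad(0/0=0).
$$
Thus $b_n$ is the bias of the squared one-dimensional self-normalized sum.

**Theorem 2.** *Assume (i). Then $\kappa_n\to0$ and $0\le b_n\le C(\kappa_n^2+n^{-2})$, and the constants in (ii) can be chosen so that*
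$$
\max_{p<n}|\lambda_{n,p}-b_n|\le o(1)\,\kappa_n^2 .
$$
*For any sequence $1\le p<n$, put $\nu=\min(p,n-p)$. If $\sqrt\nu\,\kappa_n^2\to0$, then $\mathcal E_{n,p}(0)\to0$. If $\Theta$ does not change sign near infinity, then*
$$
\mathcal E_{n,p}(0)\to0\iff\sqrt\nu\,\kappa_n^2\to0\iff\sqrt\nu\,b_n\to0 .
$$

**Corollary 1.** *We have $\max_{p<n}\mathcal E_{n,p}(0)\to0$ if (i) holds and*
$$
x^{3/2}\mu(x)/\ell(x)^{5/4}\to0\qquad(x\to\infty).\tag{1.1}
$$
*If $\Theta$ does not change sign near infinity, these two conditions are also necessary.*

**Remark 1.** Condition (1.1) holds for every law in DAN with symmetric tails, and whenever $x^{5/2}P(|X|>x)\to0$. So Corollary 1 contains the sufficient conditions of [8] and [11], uniformly in $p$. The case $p=n-1$ of Theorem 1 gives $(\mathbf 1^T\mathbf x)^2\xrightarrow{D}\chi^2_1$ under (i), where $\mathbf x$ is the unit normal to the rows of $(X_{ij})$. Nguyen and Vu [10] proved such a limit in arbitrary fixed directions for symmetric subgaussian entries.

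**Remark 2.** Let $EX=0$, $EX^2=1$ and $\Theta(x)\sim\theta x^{-\alpha}$, with $\theta\ne0$ and $2<\alpha<3$. Then $\kappa_n^2\asymp n^{2-\alpha}$, and (3.5) and (3.6) below give
$$
\lambda_{n,p}\sim b_n\sim\tfrac14\theta^2\alpha^2\,\Gamma\big(\tfrac{1-\alpha}2\big)^2\,\Gamma(\alpha)\,n^{2-\alpha}.
$$
The uncorrected approximation therefore holds exactly when $\min(p,n-p)=o(n^{2\alpha-4})$.

**Remark 3.** The necessity in Theorem 1 comes from $p=1$. We do not prove it along a single growing sequence, as [8] does under symmetry. When $\Theta$ keeps changing sign, the uncorrected approximation still holds exactly when $\sqrt\nu\,\lambda_{n,p}\to0$, but we have only a sufficient condition in terms of $\mu$.

Both theorems rest on Lemma 1 below. Let $\xi=X/a_n+n^{-4}N$, where $N$ is an independent standard normal r.v. The Gaussian term is removed in Section A.3. Let $\mathbf X_k$ consist of the first $k$ rows of an array of independent copies of $\xi$ with $n$ columns. Let $W_k$ be the squared distance from $\mathbf 1=(1,\dots,1)^T$ to the row space of $\mathbf X_k$. Set
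$$
D=n-k,\quad \gamma=\frac Dn,\quad w_k=\frac{W_k}D,\quad \omega_k=\frac1{1+w_k},\quad \vartheta_k=\omega_k(W_k-W_{k+1}-w_k).
$$
For a constant $\bar\omega\in[1/4,3/4]$, put
$$
\rho=E|\omega_k-\bar\omega|+D^{-1/2},\quad \varepsilon=D^{-1/2}+\sqrt\gamma\,\rho,\quad \tau=(\gamma+1/D)^{1/6},\quad \kappa=\kappa_n+1/n .
$$

**Lemma 1.** *Assume (i), and let $D\to\infty$ in any way.*

*(a) All moments of $\vartheta_k$ are bounded. The bounded Lipschitz distance between the conditional law of $\vartheta_k$ given $\mathbf X_k$ and the law of $(1-\omega_k)(\chi_1^2-1)$ tends to zero in probability.*

*(b) Uniformly in $\bar\omega$ and in bounded Lipschitz functions $f$,*
$$
|\operatorname{Cov}(f(\omega_k),\vartheta_k)|\le o(1)\big(\varepsilon\|f\|_\infty+\|f'\|_\infty/D\big).
$$

*(c) Let $\bar\omega=1/2$. Then $|E\vartheta_k|\le o(\varepsilon)+C\kappa^2\tau$. If also $\rho\to0$, then $E\vartheta_k=\gamma b_n/2+o(\varepsilon+\kappa^2)$.*

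Section 2 proves Lemma 1, and Section 3 deduces the main results. The Appendix contains the moment estimates and removes the smoothing. Throughout, $C$ and $c$ are positive constants that may change from line to line.

## 2. Estimates for the increments

### 2.1. Outline of the argument

Exposing the rows one at a time and writing denominators as Laplace integrals are ideas also used in [8]. The difficulty is that heavy entries affect the conditional mean of $\vartheta_k$ by an amount that may tend to zero arbitrarily slowly, whereas we need accuracy $o(D^{-1/2})$.

We delete a row, then a column, then a row, and so on. Each deletion expresses a quantity attached to a row through averages over columns, or conversely. Two exact projection identities show that each round contracts by a factor $o(1)$, so $O(\log D)$ rounds suffice. The Bessel kernels that close this recursion, and the Gaussian linearization in the Appendix, are borrowed from the theory of heavy-tailed random matrices [2, 3].

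### 2.2. Notation and estimates

We write $\|\cdot\|_q$ for the $L^q$ norm and $\|\cdot\|_F$ for the Frobenius norm. The letter $s$ denotes any exponent in $[1,2)$, and $\boldsymbol\xi$ is a vector of at most $n$ independent copies of $\xi$. Let $\varphi$ be the characteristic function of $\xi$, and define
$$
L(t)=Ee^{-t\xi^2},\qquad L_j(t)=nE\xi^je^{-t\xi^2}\ \ (j=1,2),\qquad \mu_\xi(x)=E\operatorname{sgn}(\xi)(|\xi|-x)_+ .
$$

**Lemma 2.** *There is a sequence $\eta\to0$ such that $l=\xi I(|\xi|\le\eta)$ and $h=\xi-l$ satisfy*
$$
nEl^2\to1,\quad nEl\to0,\quad nP(h\ne0)\to0,\quad nE|h|^r\to0\ \ (0<r<2).\tag{2.1}
$$
*For $|u|\le ca_n$ and any deterministic matrix $B$,*
$$
n(1-|\varphi(u)|)\ge c\max\{\min(u^2,|u|),\ u^2/\ell(a_n)\},\tag{2.2}
$$
$$
E\|B\boldsymbol\xi\|^s\le C\Big(\frac{\|B\|_F}{\sqrt n}\Big)^s,\qquad E\Big|\sum_{a\ne b}B_{ab}\xi_a\xi_b\Big|^s\le C\Big(\frac{\|B\|_F}n\Big)^s.\tag{2.3}
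$$
*If $g$ is odd and $g''$ is integrable, then*
$$
Eg(\xi)=\int_0^\infty g''(x)\mu_\xi(x)\,dx,\quad\text{where}\quad\int_0^1xn|\mu_\xi(x)|\,dx\le\kappa,\quad \sup_{x\ge1}n|\mu_\xi(x)|\le2\kappa.\tag{2.4}
$$

Taking $g(x)=xf(x^2)$ in (2.4) gives
$$
n|E\xi f(\xi^2)|\le C\kappa(1+t)\quad\text{if}\quad|f'(u)|+u|f''(u)|\le t(1+tu)^{-2}.\tag{2.5}
$$
In particular,
$$
|L_1(t)|+t|L_1'(t)|+t^2|L_1''(t)|\le C\kappa(1+t).
$$
By (2.1), we have $L_2(t)\le C(1+t^{-1/2})$ and $n(1-L(t))\le C(1+t)$, and $n(1-L(t))\to t$ locally uniformly. Since $L(t)=E\varphi(\sqrt{2t}N)$, (2.2) and monotonicity give
$$
n(1-L(t))\ge c\min(\sqrt t,n^{1/4})\qquad(t\ge1).\tag{2.6}
$$
The Gaussian term gives $L(t)\le t^{-1/10}$ for $t\ge n^{10}$.

Fix $D$ and $\gamma=D/n$. Consider an array $\mathbf X$ of independent copies of $\xi$, with between $3n/4$ and $n$ columns and with nullity between $D/2$ and $2D$. Put
$$
G=(\mathbf X\mathbf X^T)^{-1},\quad R=I-\mathbf X^TG\mathbf X,\quad W=\|R\mathbf 1\|^2,\quad \omega=\frac D{D+W}.
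$$
A *line* is a row or a column. Each side of the array carries a matrix and a vector indexed by its lines:
$$
(M,v)=(R/\gamma,\ R\mathbf 1/\sqrt\gamma)\ \text{ for columns},\qquad (M,v)=(\gamma G,\ \sqrt\gamma\,G\mathbf X\mathbf 1)\ \text{ for rows}.
$$
Write $m_a=M_{aa}$. For either side, define
$$
Q_0(t)=\sum_a(1-L(tm_a)),\qquad Q_1(t)=\frac{\sqrt\omega}n\sum_av_aL_1(tm_a),
$$
$$
Q_2(t)=\frac1n\sum_a\big(\omega v_a^2-(1-\omega)m_a\big)L_2(tm_a).
$$

Let $a$ be a line with entries $\boldsymbol\xi$. Primes refer to the array $\mathbf X'$ without this line, and to its *opposite* side. For a column, put $\gamma_0=\gamma$ and $A=\sqrt\gamma-\boldsymbol\xi^Tv'$. For a row, put $\gamma_0=0$ and $A=\boldsymbol\xi^Tv'$. Let
$$
z=\gamma_0+\boldsymbol\xi^TM'\boldsymbol\xi,\qquad z_0=\gamma_0+\sum_bm_b'\xi_b^2 .
$$
The Schur complement formula gives
$$
m_a=1/z,\qquad v_a=A/z,\qquad Y_a:=|W-W'|=A^2/z .
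$$
Deleting a row increases $W$, and deleting a column decreases it. With $\omega_-=\min(\omega,\omega')$ and $\omega_+=\max(\omega,\omega')$, put
$$
U_a=\omega_-Y_a=D(1-\omega_-/\omega_+)\le D.\tag{2.7}
$$
Finally, $E_b$ denotes integration over the entries of the line $b$.

**Lemma 3.** *For each $q<\infty$ there is $D_0$ such that the following statements hold for $D\ge D_0$.*

*(i) The variables $m_a$, $U_a$ and $\sqrt\omega\,v_a$ are bounded in $L^q$. The variables $\sqrt z$ and $\sqrt D(z-z_0)$ are bounded in $L^s$.*

*(ii) There is an event $\mathcal G$, determined by $\mathbf X'$, with $P(\mathcal G^c)\le C_qD^{-q}$. On $\mathcal G$, either $\gamma_0\ge c$ or at least $cn$ of the $m_b'$ exceed $c$.*

*(iii) For $j=0,1$ and every line $b$, $\|Q_j(t)-E_bQ_j(t)\|_s\le C(1+t)D^{-1/2}$.*

By (2.6) and the bound following it, on $\mathcal G$ we have, for every $K$,
$$
e^{-t\gamma_0}\prod_{b\notin B}L(tm_b')\le C_K(1+t)^{-K}\qquad(|B|\le2).\tag{2.8}
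$$
Hence on $\mathcal G$ the variable $z_0$ has bounded conditional negative moments, even if one summand $m_b'\xi_b^2$ is omitted. Likewise, for a suitable $C_*$, on $\mathcal G$ and for $t\le n$,
$$
e^{-t\gamma_0-Q_0'(t)}\le\theta_t:=C_*(1+t)^{-100}.
$$
Fix a smooth nondecreasing function $\beta$ with $\beta(y)=y$ on $[0,1]$ and $\beta$ constant on $[2,\infty)$. Put
$$
\Pi(t)=\theta_t\,\beta\big(e^{-t\gamma_0-Q_0'(t)}/\theta_t\big).
$$
As a function of $Q_0'(t)$, this is bounded by $C\theta_t$, and so are its first two derivatives.

For the rest of Section 2, all arrays are obtained from $\mathbf X_k$ by deleting $O(\log D)$ lines. By (2.7), they satisfy $E|\omega-\bar\omega|\le C\rho$. For a function $\Phi$ of $\mathbf X_k$, put $\partial\Phi=\max_b\|\Phi-E_b\Phi\|_{3/2}$ and
$$
\mathsf N(\Phi)=\partial\Phi+D^{-1/2}\|\Phi\|_{12}+\sqrt\gamma\,\sup\{E(|\Phi|H):0\le H\le1,\ EH\le\rho\},
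$$
$$
\mathsf N_*(\Phi)=\partial\Phi+\varepsilon\|\Phi\|_\infty\ \ge\ \mathsf N(\Phi).
$$
Neither norm increases under $E_b$, and centering at most doubles them. By Hölder's inequality, multiplication by $H$ increases them by at most a constant factor if $|H|\le1$ and $\max_b\|H-E_bH\|_{12/7}\le D^{-1/2}$. Set
$$
[Z]=\sup_\Phi\frac{|\operatorname{Cov}(\Phi,Z)|}{\mathsf N(\Phi)},\qquad [Z]_*=\sup_\Phi\frac{|\operatorname{Cov}(\Phi,Z)|}{\mathsf N_*(\Phi)}\le[Z].
$$
Then $[Z]\le2\sqrt D\,\|Z\|_{12/11}$, and $[\sqrt{\gamma\omega}]+[\gamma\omega]\le C$.

### 2.3. The simplification of one line

For a line $a$ and a function $\Psi$, define
$$
V_0=\Psi(z),\qquad V_1=\sqrt\omega\,A\Psi(z),\qquad V_2=\big(\omega A^2-(1-\omega)z\big)\Psi(z).
$$
In $V_j$ we require
$$
|\Psi(z)|+z|\Psi'(z)|\le Cz^{-j/2}(z^{-1/2}+z^{-2}).\tag{2.9}
$$
This holds if $\Psi(z)=\int_0^\infty\psi(t)e^{-tz}dt$ with a *kernel* $\psi$ in
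$$
\mathcal K_j=\{\psi:|\psi(t)|\le t^{(j-1)/2}(1+t^{3/2})\}.
$$
Let $V_j^0$ be $V_j$ with $(z,\omega)$ replaced by $(z_0,\omega')$. Put $Z_0=1$. Put $Z_1=\sqrt{\gamma\omega'}-Q_1'$ for a column and $Z_1=Q_1'$ for a row. Finally, put
$$
Z_2=Z_1^2-\gamma_0(1-\omega')+Q_2' .
$$

**Lemma 4.** *Under (2.9),*
$$
E\Phi V_j=E\big[(E_a\Phi)I_{\mathcal G}V_j^0\big]+O(\mathsf N(\Phi)).\tag{2.10}
$$
*If $\Psi$ has a kernel $\psi\in\mathcal K_j$, then*
$$
E\Phi V_j=\int_0^\infty\psi(t)\,E\big[(E_a\Phi)\Pi(t)Z_j(t)\big]dt+O(\mathsf N(\Phi)).\tag{2.11}
$$

*Proof.* We make four replacements, using Lemma 3 and Hölder's inequality each time.

First replace $\omega$ by $\omega_-$. This matters only for rows. By (2.7), the error is at most
$$
C\frac{U_a}D(1+\omega v_a^2)(1+\sqrt z+m_a^2),
$$
which is $O(1/D)$ in $L^{3/2}$. The resulting variable is at most $C(1+U_a)(1+m_a^2)$ in modulus, so it is bounded in every $L^q$.

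Second, replace $\Phi$ by $(E_a\Phi)I_{\mathcal G}$. This costs $O(\mathsf N(\Phi))$.

Third, replace $z$ by $z_0$. Since $|\int_z^{z_0}u^{-2}du|=|z-z_0|/(zz_0)$, (2.9) bounds the error by
$$
C(1+U_a)\frac{|z-z_0|}{z_0}\big(1+z^{-2}+z_0^{-2}\big).
$$
On $\mathcal G$ this is $O(D^{-1/2})$ in $L^{3/2}$.

Fourth, replace $\omega_-$ by $\omega'$. This matters only for columns. The error is at most
$$
C\frac{U_a}D\big(1+\omega'A^2z_0^{-1/2}\big)(1+z_0^{-3}).
$$
Since $m_b'h_b^2\le z_0$,
$$
|A|z_0^{-1/4}\le\big(1+|\mathbf l^Tv'|\big)z_0^{-1/4}+\sum_b|v_b'|(m_b')^{-1/4}|h_b|^{1/2}.
$$
By Rosenthal's inequality and (2.1), $\sqrt{\omega'}$ times the right-hand side is bounded in $L^3$ on $\mathcal G$. Here we use that $1/m_b'$ has bounded moments of all orders below one. The error is thus $O(1/D)$ in $L^{12/11}$, and (2.10) follows.

For (2.11), insert the Laplace integral and integrate over $\boldsymbol\xi$. The factor $e^{-tz_0}$ is a product over coordinates. A factor $\xi_b$ therefore contributes $L_1(tm_b')/n$, and a factor $\xi_b^2$ contributes $L_2(tm_b')/n$. Each resulting term is multiplied by a product of the form (2.8).

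For $t\le n$, this product differs from $\Pi(t)$ by at most
$$
\sum_{b\in B}(1-L(tm_b'))+\sum_b(1-L(tm_b'))^2 .
$$
For all $t$, both it and $\Pi(t)$ are at most $C\theta_t$. Interpolating, their difference is at most $n^{-3/4}(1+t)^{-20}$ times a variable with bounded moments. The diagonal terms needed to complete the square $(Q_1')^2$ are $O((1+t)^2/n)$. Hence
$$
I_{\mathcal G}E_{\boldsymbol\xi}V_j^0=I_{\mathcal G}\int_0^\infty\psi(t)\Pi(t)Z_j(t)\,dt+O(n^{-3/4})\quad\text{in }L^{3/2}.\tag{2.12}
$$
Lemma 3(ii) allows us to remove $I_{\mathcal G}$. $\square$

The proof of (2.12) also applies to $j=2$ and $\psi\equiv1$.

### 2.4. The covariances

Let $J_i$ denote the Bessel functions, and put $\mathsf J(u)=J_1(2\sqrt u)/\sqrt u$. Then $|\mathsf J(u)|\le\min(1,u^{-1/2})$ and $|J_i|\le1$. Also $|\mathsf J(u)-1|\le u$ and $|J_0(2\sqrt u)-1|\le u$.

By their power series, $1-e^{-y/z}$, $z^{-1}e^{-y/z}$ and $z^{-2}e^{-y/z}$ are the Laplace transforms in $u$ of
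$$
y\mathsf J(yu),\qquad J_0(2\sqrt{yu}),\qquad u\mathsf J(yu).
$$
Take $y=t\xi^2$ and average over $\xi$. This shows that $Q_j(t)=n^{-1}\sum_aV_j$, with respective kernels
$$
t\,\mathsf I(tu),\qquad nE\xi J_0(2\sqrt{tu}\,|\xi|),\qquad u\,\mathsf I(tu),
$$
where $\mathsf I(u)=nE\xi^2\mathsf J(u\xi^2)$. By (2.1), uniformly in $u$,
$$
\mathsf I(u)=nEl^2+o(1)(u+u^{-1/2}),\qquad nE\xi J_0(2\sqrt u\,|\xi|)=o(1)(1+u).
$$

On the column side, the leading term $nEl^2$ is handled exactly by the identities
$$
\frac1n\sum_am_a=\frac{\operatorname{tr}R}D,\qquad \frac1n\sum_a\big(\omega v_a^2-(1-\omega)m_a\big)=(1-\omega)\Big(1-\frac{\operatorname{tr}R}D\Big).
$$
Let $\bar V_j$ denote an average $n^{-1}\sum_aV_j$ with a kernel in $\mathcal K_j$. On the column side we obtain
$$
\begin{aligned}
Q_0&=\text{constant}+o(1)(1+t)^2\,\bar V_0,\\
Q_1&=o(1)(1+t)\,\bar V_1,\\
Q_2&=O(\log D/D)+o(1)(t+t^{-1/2})\,\bar V_2 .
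\end{aligned}\tag{2.13}
$$
The term $O(\log D/D)$ vanishes for $\mathbf X_k$ itself. On the row side, (2.13) holds without the leading terms and with $O(1)$ in place of $o(1)$ in its first and third lines.

We shall repeatedly use the following iteration. Let $x\ge1/D$, and consider a nonnegative quantity attached to lines that is always at most $CD^C$. Suppose that:

- at a row, it is at most $Cx$ plus $o(1)$ times its maximum over the columns of the reduced array;
- at a column, it is at most $Cx$ plus $C$ times its maximum over the rows of the reduced array.

Then $O(\log D)$ substitutions show that it is at most $Cx$.

**Lemma 5.** *Uniformly over kernels in $\mathcal K_j$, we have $[V_0]+[V_1]+[V_2]_*\le C$. On both sides,*
$$
\operatorname{Var}Q_1(t)\le o(1)(1+t)^2\varepsilon,\qquad [Q_1(t)^2]_*\le o(1)(1+t)^2.\tag{2.14}
$$

*Proof.* Let $\Phi$ be centered. Then
$$
E\Phi\Pi Z=\operatorname{Cov}(\Phi\Pi,Z)+EZ\cdot\operatorname{Cov}(\Phi H,Q_0'),
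$$
where $H$ is the divided difference of $\Pi$ between $Q_0'$ and $EQ_0'$. By Lemma 3(iii), multiplication by $\Pi$ or by $H$ has norm at most $C(1+t)^{-99}$ for both $\mathsf N$ and $\mathsf N_*$. Hence
$$
[\Pi Z]\le C(1+t)^{-99}\big([Z]+|EZ|\,[Q_0']\big),\tag{2.15}
$$
and the same holds with $[\Pi Z]_*$ and $[Z]_*$. By (2.11),
$$
[V_j]\le C+C\int_0^\infty|\psi(t)|(1+t)^{-99}\big([Z_j]+|EZ_j|\,[Q_0']\big)dt,\tag{2.16}
$$
and likewise for the starred seminorm. The crude bound $[V_j]\le C\sqrt D$ holds by the first step of Lemma 4.

For $j=0$, we have $[Z_0]=0$. So (2.13) and (2.16) give the iteration with $x=1$. Thus $[V_0]\le C$, and $[Q_0]\le C(1+t)^2$.

For $j=1$, we have $[Z_1]\le C+[Q_1']$ and $|EZ_1|\le C(1+t)$. The iteration gives $[V_1]\le C$, and hence $[Q_1]\le o(1)(1+t)$.

Now use $Q_1-EQ_1$ itself as a test function. By Lemma 3,
$$
\operatorname{Var}Q_1\le o(1)(1+t)\Big\{(1+t)D^{-1/2}+\sqrt{\gamma\rho\operatorname{Var}Q_1}\Big\}.
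$$
This proves the first bound in (2.14). The second follows from
$$
[Z^2]_*\le2|EZ|\,[Z]+2\operatorname{Var}(Z)/\varepsilon .
$$

Since $\operatorname{Var}\sqrt{\gamma\omega}\le C\gamma\rho\le C\varepsilon$, the last inequality also gives $[Z_2]_*\le C(1+t)^2+[Q_2']_*$. Moreover, $|EZ_2|\le C((1+t)^2+t^{-1/2})$. A third iteration gives $[V_2]_*\le C$. $\square$

### 2.5. The means

In this subsection $\bar\omega=1/2$.

**Lemma 6.** *On both sides, $|EQ_1(t)|\le C(1+t)\kappa\sqrt\tau$. For kernels in $\mathcal K_2$, $|EV_2|\le C(\varepsilon+\kappa^2\tau)$.*

*Proof.* We have $\mathsf N_*(1)=\varepsilon$ and $\mathsf N_*(\Pi)\le C(1+t)^{-99}\varepsilon$. So (2.11) and Lemma 5 give
$$
EV_j=\int_0^\infty\psi(t)\,E\Pi(t)\,EZ_j(t)\,dt+O(\varepsilon).\tag{2.17}
$$
For $j=1$, the iteration gives $|EV_1|\le C(\sqrt\gamma+\varepsilon)\le C\tau^3$.

Put $f_y(m)=m(4ym-6)e^{-ym}$ and $H(y)=\sqrt\omega\,n^{-1}\sum_av_af_y(m_a)$. This is an average of variables $V_1$ with kernel $4uJ_2(2\sqrt{yu})-6u\mathsf J(yu)$, which is bounded by $10u$. Also $|f_y(m)|\le Cy^{-3/2}m^{-1/2}$. Therefore
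$$
|EH(y)|\le C\min(\tau^3,y^{-3/2})\le C\sqrt\tau\,(1+y)^{-5/4}.
$$
Applying (2.4) to $g(x)=xe^{-tmx^2}$ gives
$$
Q_1(t)=\int_0^\infty tx\,H(tx^2)\,n\mu_\xi(x)\,dx .
$$
The first assertion follows.

On the row side we also need
$$
|EQ_1(t)|\le C(1+t)(\kappa^2+\varepsilon).\tag{2.18}
$$
To see this, apply (2.10) with $\Phi=1$ and $\Psi(z)=L_1(t/z)/z$. This function satisfies
$$
|z^i\Psi^{(i)}(z)|\le C\kappa(1+t/z)/z\qquad(i\le2).
$$
For a row, $A\Psi(z_0)=\sum_bv_b'\xi_b\Psi(z_0)$. Write $z_0=y_b+m_b'\xi_b^2$. By (2.5),
$$
n|E_{\xi_b}\xi_b\Psi(z_0)|\le C\kappa^2(1+t)(1+m_b')(1+y_b^{-3}).
$$
Together with (2.8), this proves (2.18).

Finally, (2.14), (2.18), the first assertion and $\operatorname{Var}\sqrt{\omega'}\le C\rho$ give
$$
|EZ_2-EQ_2'|\le C(1+t)^2(\varepsilon+\kappa^2\tau).
$$
Here we used $|E(2\omega'-1)|\le C\rho$ and $\sqrt\gamma\le C\tau$. Now (2.13) and (2.17) give the iteration with $x=\varepsilon+\kappa^2\tau$. $\square$

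### 2.6. Proof of Lemma 1

For any line, $z-z_0\to0$ in probability by Lemma 3. By (2.1), with probability tending to one no $h_b$ is nonzero. The conditional variance of $\sum_bm_b'l_b^2$ is at most $C\eta^2n^{-1}\sum_b(m_b')^2$. Hence
$$
z-\gamma_0-n^{-1}\operatorname{tr}M'\to0\quad\text{in probability}.
$$
For rows this gives $z\to1$. By uniform integrability, $n^{-1}\operatorname{tr}M=1-\gamma+o_P(1)$ on the row side. It follows that $z\to1$ for columns too.

Now let $a$ be row $k+1$. Then $\mathbf X'=\mathbf X_k$, $\omega'=\omega_k$ and $\vartheta_k=U_a-(1-\omega_k)$. Put
$$
\tilde l_b=l_b-El,\qquad \tilde A=\sqrt{\omega_k}\sum_bv_b'\tilde l_b .
$$
By (2.1), $U_a-\tilde A^2\to0$ in probability. The conditional variance of $\tilde A$ is $(1-\omega_k)(1+o(1))$. The sum of the conditional fourth moments of its summands is $O_P(\eta^2)$. Lyapunov's theorem and Lemma 3 prove (a).

For (b) and (c), use the identity
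$$
\vartheta_k=\frac{\omega_kA^2-(1-\omega_k)z_0}{z_0}-U_a\frac{z-z_0}{z_0}.
$$
Let $\Xi=\sum_{b\ne b'}M'_{bb'}\tilde l_b\tilde l_{b'}$. Since $\|M'\|\le n/D$ and $El=o(1/n)$, we have $\sqrt D(z-z_0-\Xi)\to0$ in probability. Thus
$$
\sqrt D\,\Big\{I_{\mathcal G}U_a\frac{z-z_0}{z_0}-\tilde A^2\Xi\Big\}\to0
$$
in probability. Both terms are bounded in $L^{3/2}$, so the convergence holds in $L^1$. Moreover,
$$
|E(\tilde A^2\Xi\mid\mathbf X_k)|=2(E\tilde l^2)^2\omega_k\Big|\sum_{b\ne b'}M'_{bb'}v_b'v_{b'}'\Big|\le C/D .
$$
So (2.12) with $\psi\equiv1$ yields
$$
E(\vartheta_k\mid\mathbf X_k)=\int_0^\infty\Pi(t)\big(Q_1'(t)^2+Q_2'(t)\big)dt+o(D^{-1/2})\quad\text{in }L^1.\tag{2.19}
$$

Here the $Q_j'$ belong to the column side of $\mathbf X_k$. By (2.13)–(2.15) and Lemma 5, the integral has seminorm $[\,\cdot\,]_*=o(1)$. Since $\partial f(\omega_k)\le C\|f'\|_\infty/D$ by (2.7), this proves (b).

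Taking expectations in (2.19), and using Lemmas 5 and 6, gives
$$
E\vartheta_k=\int_0^\infty E\Pi(t)\,(EQ_1'(t))^2dt+o(\varepsilon+\kappa^2\tau).
$$
The first part of (c) follows from Lemma 6.

For the second part, recall that $m_b'\to1$ in probability, so $E\Pi(t)\to e^{-t}$. We also have
$$
|L_1(tm)-L_1(t)|\le C\kappa(1+t)(1+m)\min(1,|\log m|),\qquad \frac1n\sum_bv_b'=\sqrt\gamma\,w_k .
$$
Here $\sqrt{\gamma\omega_k}\,w_k\le1$. If $\rho\to0$, it follows that
$$
EQ_1'(t)=\sqrt{\gamma/2}\,L_1(t)+o(\kappa)(1+t).
$$
Dominated convergence and (3.5) below complete the proof. $\square$

## 3. Proofs of Theorems 1 and 2 and Corollary 1

**Proof of Theorem 1.** Suppose (ii) holds. Taking $p=1$, the square of Student's statistic converges to $\chi_1^2$. By [15, Theorem 2.1], for nondegenerate $X$ this is equivalent to (i).

Assume (i), and put $d=n-p$. By the Sherman–Morrison formula, $1+T^2/n=n/W_p$, where $W_p$ is computed from the unsmoothed entries. Hence
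$$
\mathcal T_{n,p}=1+\frac np\Big(\frac1{w_p}-1\Big).
$$
We show that along any sequence $p=p_n$ there are constants $\lambda=b_n+o(1)\kappa_n^2$ with $\mathcal E_{n,p}(\lambda)\to0$. Since the sequence is arbitrary, this gives (ii) and the bound on $\lambda_{n,p}$ in Theorem 2. Passing to subsequences leaves three cases. In the first two, Section A.3 allows us to use the smoothed entries.

*Case 1: $p,d\to\infty$.* Put $\sigma^2=2p/(nd)$, so that $\sigma\to0$ and $d\sigma\to\infty$. Summing over $0\le k<p$, with $D=n-k$,
$$
\sum D^{-2}\sim\frac{\sigma^2}2,\qquad \sum D^{-3/2}\le C\sigma,\qquad \sum\frac{\sqrt\gamma+\tau}D\le\frac{Cp}n.\tag{3.1}
$$
Moreover, $\sum\min(\delta_n,\tau)/D=o(p/n)$ whenever $\delta_n\to0$. All estimates in Lemma 1 are uniform in $k<p$.

Let $\Delta_k=E\vartheta_k$. By Lemma 1(c) and (3.1), $\sum|\Delta_k|/D\to0$. We have
$$
1+w_{k+1}=(1+w_k)\Big(1-\frac{\vartheta_k}{D-1}\Big),\qquad w_0=1 .
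$$
Define $\bar w_k$ by the same recursion with $\Delta_k$ in place of $\vartheta_k$. Then $\max_{k\le p}|\bar w_k-1|\to0$. The variables $\zeta_k=(1+w_k)/(1+\bar w_k)-1$ satisfy
$$
\zeta_{k+1}-\zeta_k=(1+\zeta_k)\frac{\Delta_k-\vartheta_k}{D-1-\Delta_k}.
$$

Let $f$ be smooth, with $f'=0$ outside $[-1/2,1/2]$. If $\zeta_k\le1$, we use Taylor's formula. If $\zeta_k>1$, then $f(\zeta_{k+1})\ne f(\zeta_k)$ forces $|\vartheta_k|\ge cD$, which has probability $O(D^{-3})$. Apply Lemma 1(b) with $\bar\omega=1/(1+\bar w_k)$, and let $\varepsilon_k$ be the corresponding value of $\varepsilon$. We obtain
$$
|Ef(\zeta_{k+1})-Ef(\zeta_k)|\le o(1)\frac{\|f'\|_\infty\varepsilon_k}D+C\frac{\|f''\|_\infty}{D^2}.\tag{3.2}
$$
Here $\varepsilon_k\le2D^{-1/2}+C\sqrt\gamma\,e_*$, where $e_*=\max_{k\le p}E\min(|\zeta_k|,1)$.

Choose $f(\zeta)=\sqrt{\sigma^2+\zeta^2}$ for $|\zeta|\le1/4$, continued increasingly in $|\zeta|$ so that $\|f'\|_\infty\le C$ and $\|f''\|_\infty\le C/\sigma$. Summing (3.2) gives $e_*\le C\sigma+o(1)e_*$. Thus
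$$
e_*\le C\sigma.\tag{3.3}
$$

In particular $\omega_k\to1/2$ in probability, so Lemma 1(a) refines (3.2) to
$$
Ef(\zeta_{k+1})-Ef(\zeta_k)=\frac{Ef''(\zeta_k)}{4D^2}+o(1)\Big(\frac{\|f'\|_\infty\varepsilon_k}D+\frac{\|f''\|_\infty}{D^2}\Big)+O\Big(\frac{\|f'''\|_\infty}{D^3}\Big).
$$
Apply this to $e^{iu\zeta/\sigma}$, cut off smoothly between $|\zeta|=K\sigma$ and $|\zeta|=2K\sigma$. By (3.1) and (3.3), the numbers $\chi_k=Ee^{iu\zeta_k/\sigma}$ satisfy, uniformly in $k\le p$,
$$
\chi_k=1-\frac{u^2}{4\sigma^2}\sum_{j<k}\frac{\chi_j}{(n-j)^2}+o(1)+O(1/K).
$$
The weights $\sigma^{-2}(n-j)^{-2}$ are uniformly small, and their sum tends to $1/2$. Gronwall's inequality, followed by $K\to\infty$, gives $\chi_p\to e^{-u^2/8}$. Therefore
$$
(w_p-\bar w_p)/\sigma\xrightarrow{D}N(0,1).\tag{3.4}
$$

It remains to locate $\bar w_p$. Let $B=\max_{k\le p}|\bar w_k-1|$. By (3.3), $E|\omega_k-1/2|\le C(\sigma+B)$. The first part of Lemma 1(c) gives
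$$
B\le C\sum|\Delta_k|/D\le o(\sigma+B)+C\kappa^2p/n .
$$
Both parts of Lemma 1(c), together with (3.1), then yield
$$
\bar w_p=1-\frac pnb_n+o\Big(\sigma+\frac pn\kappa^2\Big).
$$
Now $n\sigma/p=\sqrt{2/p+2/d}$. So (3.4) shows that $(\mathcal T_{n,p}-1-\lambda)/\sqrt{2/p+2/d}\to N(0,1)$ with $\lambda=b_n+o(\kappa^2+\nu^{-1/2})$. Terms of order $o(\nu^{-1/2})$ may be dropped from $\lambda$. Since $F_{p,d}$ has the same limit with $\lambda=0$, this case is complete.

*Case 2: $p$ is fixed.* By Lemma 1(a) and induction, the increments $W_k-W_{k+1}$, $k<p$, converge jointly to independent $\chi_1^2$ variables. Hence $p\mathcal T_{n,p}\to\chi^2_p$, as for $pF_{p,d}$.

*Case 3: $d$ is fixed.* As in [10, 13], we treat the last rows by a central limit theorem. Here we use the unsmoothed entries. Fix a large $D>d$. By Section A.3 and Lemma 3, with probability tending to one the first $n-D$ rows have nullity $D$, and their null space projection $R$ satisfies $n\sum_iR_{ii}^2=O_P(1)$.

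Let $B$ be a $D\times n$ matrix whose rows form an orthonormal basis of this null space, the first row being parallel to $R\mathbf 1$. For each remaining row $\mathbf x$, the vector $\sqrt nB\mathbf x/a_n$ converges conditionally to $N(0,I_D)$. Indeed, by (2.1) we may truncate and center the entries, and the Lyapunov sum is then $O_P(\eta^2)$.

Consequently $W_p=W_{n-D}\beta_{n,D}$, where $\beta_{n,D}$ converges in law to $\mathrm{Beta}(d/2,(D-d)/2)$. The full array also has rank $p$ with probability tending to one. Let $D\to\infty$ slowly enough that $D\beta_{n,D}\to\chi_d^2$. By Case 1, $W_{n-D}/D\to1$ in probability. Thus $W_p\to\chi^2_d$ and $\mathcal T_{n,p}\to d/\chi_d^2$, as for $F_{p,d}$. $\square$

**Proof of Theorem 2.** In DAN, $\mu^*(x)\le E|X|I(|X|>x)=o(\ell(x)/x)$. Hence $\kappa_n\to0$.

Put $\xi_0=X/a_n$. Writing the denominator of $b_n$ as a Laplace integral gives
$$
b_n=n(n-1)\int_0^\infty\big(E\xi_0e^{-t\xi_0^2}\big)^2\big(Ee^{-t\xi_0^2}\big)^{n-2}dt=\int_0^\infty L_1(t)^2e^{-t}dt+o(\kappa^2).\tag{3.5}
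$$
To justify the second equality, note that (2.6) also holds for $\xi_0$, and that $\int_0^\infty(E\xi_0e^{-t\xi_0^2})^2dt\le1/2$. So the range $t>\sqrt n$ contributes at most $n^2e^{-cn^{1/4}}$. On the remaining range use dominated convergence, observing that smoothing changes $L_1$ by $O(n^{-3})$. In particular, $0\le b_n\le C\kappa^2$.

The bound on $\lambda_{n,p}$ was obtained above. The limit laws of $F_{p,d}$ in the three cases show that $\mathcal E_{n,p}(0)\to0$ if and only if $\sqrt\nu\,\lambda_{n,p}\to0$. This proves the sufficient condition.

Now suppose that $\Theta\ge0$ on $[x_0,\infty)$; the other sign is symmetric. Since $\int_0^\infty\Theta=EX=0$,
$$
EXe^{-tX^2}=-\int_0^\infty\big(1-e^{-tx^2}+2tx^2e^{-tx^2}\big)\Theta(x)\,dx.\tag{3.6}
$$
The bracket is comparable to $\min(tx^2,1)$. Also $\mu^*=\mu$ on $[x_0,\infty)$. Integrating by parts gives
$$
n|E\xi_0e^{-t\xi_0^2}|\ge c\kappa_n-Cn^{-1/2}\qquad(1\le t\le2).
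$$
By (3.5), $b_n\ge c\kappa_n^2-C/n$. The stated equivalences follow. $\square$

**Proof of Corollary 1.** By Karamata's theorem, (1.1) implies
$$
\kappa_n=o\big(na_n^{-5/2}\ell(a_n)^{5/4}\big)=o(n^{-1/4}).
$$
Conversely, $\mu^*(a_n)\le2a_n\kappa_n/n$ and $a_{n+1}/a_n\to1$, so $\kappa_n=o(n^{-1/4})$ implies (1.1). Apply Theorems 1 and 2, taking $p=\lfloor n/2\rfloor$ for the necessity of (1.1). $\square$

## Appendix

### A.1. Some lemmas

Besides the inequalities of Rosenthal and of von Bahr and Esseen, we use the following two results.

*Decoupling* [14, Theorem 6.1.1]. For independent centered $\xi_a$ and an independent copy $(\xi_b')$,
$$
E\Big|\sum_{a\ne b}B_{ab}\xi_a\xi_b\Big|^s\le4^sE\Big|\sum_{a\ne b}B_{ab}\xi_a\xi_b'\Big|^s.
$$

*The geometric Brascamp–Lieb inequality* [1]. Let $u_i$ be unit vectors with $\sum_ic_iu_iu_i^T=I$, where $c_i>0$. Let $g$ be a standard normal vector. For $f_i\ge0$,
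$$
E\prod_if_i(u_i^Tg)^{c_i}\le\prod_i(Ef_i(N))^{c_i}.
$$

**Proof of Lemma 2.** In DAN, $E|X|^rI(|X|>x)=o(x^{r-2}\ell(x))$ for $0\le r<2$; see [4]. This gives (2.1) for each fixed $\eta$, and hence for some $\eta\to0$. The Gaussian term does not affect these limits.

For an independent copy $X'$ and small $u$,
$$
1-|Ee^{iuX}|^2=E\big(1-\cos u(X-X')\big)\ge cu^2\ell(1/|u|).
$$
Potter's bounds give (2.2), since smoothing only decreases $|\varphi|$.

For a vector $x$, split $x^T\boldsymbol\xi$ into the centered parts coming from $l$ and from $h$. Use the variance for the first part and the von Bahr–Esseen inequality for the second. This gives $\|x^T\boldsymbol\xi\|_s\le C\|x\|/\sqrt n$. Averaging over $x=B^Tg$ proves the first bound in (2.3). Decoupling then proves the second.

Finally, an odd function satisfies
$$
g(x)=g'(0)x+\int_0^\infty g''(u)\operatorname{sgn}(x)(|x|-u)_+\,du .
$$
Moreover, $E\xi=0$ and $|\mu_\xi(x)|\le\mu^*(a_nx)/a_n+n^{-4}$. Together with the monotonicity of $\mu^*$, these give (2.4). $\square$

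### A.2. Proof of Lemma 3

For a column, put $\hat m_a=m_a$. For a row, put
$$
\hat m_a=\frac{m_aW'}W=\frac\gamma{\operatorname{dist}^2(\boldsymbol\xi,\operatorname{span}(\mathbf 1,\text{other rows}))}.
$$
In both cases,
$$
m_a\le\hat m_a,\qquad \omega v_a^2\le\hat m_aU_a.\tag{A.1}
$$
Steps 1–4 require only at least $n/2$ columns and nullity comparable to $D$. In these steps we may take the nullity to be $D$, since changing $D$ by a bounded factor affects only the constants.

Besides (ii), we show that on $\mathcal G$ the coordinates can be split into two sets $J_1,J_2$, depending on $\mathbf X'$, such that
$$
E\big[\min(\hat m_a,\sqrt D)^q\mid\mathbf X',\boldsymbol\xi_{J_i}\big]\le C_q\qquad(i=1,2).\tag{A.2}
$$
Our starting point is the following bound. If $B$ is positive semidefinite and $g\sim N(0,B)$, then
$$
E\big(e^{-t\boldsymbol\xi^TB\boldsymbol\xi}\mid\boldsymbol\xi_{J^c}\big)\le E\prod_{b\in J}|\varphi(\sqrt{2t}\,g_b)|.\tag{A.3}
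$$

*Step 1: projections.* Let $\mathsf P$ be a projection of rank at least $D/2$. Write $\mathsf P_{ii}=\gamma\pi_i$ and $Z=\boldsymbol\xi^T\mathsf P\boldsymbol\xi/\gamma$. As in [12], the Brascamp–Lieb inequality bounds (A.3), with $B=\mathsf P/\gamma$, by
$$
\prod_{i\in J}\Big(E\big|\varphi(\sqrt{2t\pi_i}\,N)\big|^{1/(\gamma\pi_i)}\Big)^{\gamma\pi_i}.\tag{A.4}
$$
Take all coordinates and $t=cD\ell(a_n)$. By (2.2) on $\{|N|\le1\}$, each expectation is at most $1-c$. Hence
$$
P(Z\le c/\ell(a_n))\le e^{-cD}.\tag{A.5}
$$

Next suppose that $\Lambda\ge1$ and $\sum_{i\in J}\pi_iI(\pi_i\le\Lambda)\ge n/8$. Let $\Lambda\le t\le n^{1/4}$, $\pi_i\le\Lambda$ and $|N|\le n^{1/5}$. By (2.2), the integrand in (A.4) is at most
$$
\exp\big\{-cD^{-1}\sqrt{t/\Lambda}\,\min(N^2,|N|)\big\}.
$$
Its expectation is therefore at most $(1+c\sqrt{t/\Lambda}/D)^{-1/2}$. So (A.4) is at most $C_K(\Lambda/t)^K$ for $D\ge D_0(K)$.

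By monotonicity, $E(e^{-tZ}\mid\boldsymbol\xi_{J^c})\le C_K\Lambda^Kt^{-K/40}$ for $1\le t\le n^{10}$. For larger $t$, the Gaussian term bounds (A.4) by $(1+2tn^{-8})^{-D/16}$. Integrating in $t$, we conclude that
$$
E(Z^{-q}\mid\boldsymbol\xi_{J^c})\le C_q\Lambda^{C_q}.\tag{A.6}
$$

*Step 2: columns.* If $\gamma\ge1/8$, then $m_a\le8$, and $\mathcal G$ may be the whole space. Otherwise the number $p'$ of rows is at least $n/3$. Let $g\sim N(0,M')$ conditionally on $\mathbf X'$.

Take a set $S$ of $k_0=\lceil D/10\rceil$ rows. The diagonal entries of $(M'_{SS})^{-1}$ are $\boldsymbol\xi_b^TR^{(S)}\boldsymbol\xi_b/\gamma$, where $R^{(S)}$ is independent of these rows and has rank at most $2D$. The Gaussian density bound, Hadamard's inequality and (2.3) give
$$
P(|g_b|\le\delta\text{ for all }b\in S)\le(C\delta)^{k_0}.
$$
If at least $p'/8$ coordinates have modulus at most $\delta$, then a fraction at least $16^{-k_0}$ of the sets $S$ have this property. For a small constant $\delta$, that event therefore has probability at most $e^{-k_0}$.

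By (A.5), also $P(|g_b|>n^{1/8})\le Ce^{-cD^{1/8}}$. Let $\mathcal H$ be the event that at least $3p'/4$ of the $|g_b|$ lie in $[\delta,n^{1/8}]$. We have shown that $P(\mathcal H^c)\le Ce^{-cD^{1/8}}$. Put
$$
\mathcal G=\{P(\mathcal H^c\mid\mathbf X')\le P(\mathcal H^c)^{1/2}\}.
$$
On $\mathcal G$, at least half of the $m_b'$ exceed $\delta^2/100$. Otherwise Markov's inequality would give $P(\mathcal H^c\mid\mathbf X')\ge1/2$. This proves (ii) for columns.

Let $J_1,J_2$ be two halves of the rows. By (A.3) and (2.2), on $\mathcal G$ and for $1\le t\le\sqrt D$,
$$
E(e^{-tz}\mid\mathbf X',\boldsymbol\xi_{J_i})\le e^{-c\sqrt t}+Ce^{-cD^{1/8}}.
$$
This proves (A.2). It also gives $P(m_a>t)\le C_Kt^{-K}$ for $t\le\sqrt D$.

For general $t\ge64$, put $D_1=\lfloor D\sqrt t\rfloor$. If $D_1\ge n/8$, then $m_a\le1/\gamma\le t$. Otherwise delete rows until the nullity is $D_1$, which increases $R_{aa}$. If $m_a>t$, the new value of $m_a$, normalized by $D_1$, exceeds $t^{1/4}$. Since $t^{1/4}\le\sqrt{D_1}$, the preceding tail bound applies. Thus all moments of $m_a$ are bounded.

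*Step 3: rows.* Here $\hat m_a=1/Z$, where $\mathsf P$ projects onto the orthogonal complement of $\mathbf 1$ and the other rows. We have
$$
\pi_i\le m_i',\qquad \sum_i(m_i'-\pi_i)=n/D,\qquad \sum_im_i'\ge n .
$$
Apply (A.6) with $\Lambda=1+4n^{-1}\sum_i(m_i')^2$. By Step 2, the moments of $\hat m_a$ are bounded.

For (ii) we use an exponential moment argument in the spirit of [5]. Let
$$
S=\frac1n\sum_i(m_i'-\Lambda_0)_+\le2 .
$$
Deleting the first column subtracts a rank-one projection from $R'$. It therefore changes $S$ to a variable $S^{(1)}$ with $|S-S^{(1)}|\le1/D$.

Take $y=K\log D$. By exchangeability and Step 2, if the constant $\Lambda_0$ is large enough and $D\ge D_0(K)$, then
$$
ESe^{yS}\le2E(m_1'-\Lambda_0)_+e^{yS^{(1)}}\le\frac C{\Lambda_0}Ee^{yS}+1\le\frac18Ee^{yS}+1 .
$$
Here (A.2) is applied on the good event of the first column. The complement of that event, and the event $m_1'>\sqrt D$, contribute $o(1)$. It follows that $P(S>1/4)\le CD^{-K/8}$.

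Set $\mathcal G=\{S\le1/4\}$. On this event, $\sum_im_i'I(m_i'\le2\Lambda_0)\ge n/2$. Hence at least $n/(8\Lambda_0)$ of the $m_i'$ are at least $1/4$, which proves (ii). We can also split the coordinates into two sets, each satisfying the hypothesis of (A.6) with $\Lambda=2\Lambda_0$. This proves (A.2).

*Step 4: off-diagonal terms.* We claim that $E\|M\|_F^2\le Cn^2/D$. For the column side this is immediate.

For the row side, we may suppose that there are $p'\ge1$ rows. Let $G^{[j]}$ be the inverse Gram matrix of the first $j$ rows, adding independent rows when $j>p'$. Write $G=G^{[j]}$ and $\delta=G_{1j}^2/(G_{11}G_{jj})$. Then $G_{11}^{[j-1]}=(1-\delta)G_{11}$. By exchangeability,
$$
EG_{1j}^2=E\,\delta G_{11}G_{jj}\le E\,\delta G_{11}^2\le E\big(G_{11}^{[j]}\big)^2-E\big(G_{11}^{[j-1]}\big)^2 .
$$
Sum over $p'<j\le p'+D/2$ and use Step 3. For some such $j$ we get $E(G_{1j}^{[j]})^2\le C/(\gamma^2D)$. By eigenvalue interlacing, $\|G^{[p']}\|_F\le\|G^{[j]}\|_F$, which proves the claim.

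The bounds on $\sqrt z$ and $z-z_0$ now follow from (2.3).

*Step 5: the moments of $U_a$.* Fix $q\ge2$. Let $u^{\rm r}$ and $u^{\rm c}$ denote $E(1+\hat m_a)^qU_a^q$ for a row and for a column. Both are at most $CD^q$.

Let $S$ be the set of lines crossing $a$ at an entry with $h\ne0$. Delete these lines, and mark the resulting quantities by a star. Then $\hat m_a\le\hat m_a^*$. By monotonicity of $W$, the interval between $W$ and $W'$ is covered by the interval between $W^*$ and $W'^*$ together with the interval between $W'^*$ and $W'$. Since $1-xy\le(1-x)+(1-y)$ on $[0,1]^2$, (2.7) gives
$$
U_a\le U_a^*+\sum_{j\le|S|}U^{[j]}.
$$
Here the $U^{[j]}$ belong to the lines of $S$, deleted one at a time from $\mathbf X'$.

Since $U_a\le D$, the events $|S|>D^{1/4}$, $(\mathcal G^*)^c$ and $\hat m_a^*>\sqrt D$ contribute $O(1)$. On the remaining event, sum over the possible sets $S$. Those of size $j$ have total weight at most $(nP(h\ne0))^j/j!$.

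For fixed $S$, the $U^{[j]}$ are determined by $\mathbf X'$. By (A.2), they contribute in total $o(1)$ times the maximum of $u$ over lines of the opposite type in smaller arrays.

For the remaining term, drop the stars. All remaining entries of the line satisfy $\xi=l$, so
$$
U_a\le C\omega'\hat m_a\big(1+|\mathbf l_{J_1}^Tv'_{J_1}|^2+|\mathbf l_{J_2}^Tv'_{J_2}|^2\big).
$$
Conditioning on $\boldsymbol\xi_{J_i}$, (A.2) removes the powers of $\hat m_a$. Rosenthal's inequality then leaves
$$
C+CE\Big(\frac{\omega'}n\sum_b(v_b')^2\Big)^q+\frac{C\eta^{2q-2}}n\sum_bE\big(\omega'(v_b')^2\big)^q .
$$
If $a$ is a row, the average in the middle term equals $1-\omega'\le1$. If $a$ is a column, we apply Jensen's inequality to it. By (A.1),
$$
u^{\rm r}\le C+o(1)\max u^{\rm c},\qquad u^{\rm c}\le C+C\max u^{\rm r}.
$$
The maxima are over arrays with at most $D^{1/4}+1$ further lines deleted. Iterating $O(\log D)$ times stays within the range of Steps 1–4, and it bounds both quantities. Together with (A.1), this proves (i).

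*Step 6: stability.* Let $a\ne b$ be lines. Let $m_a^{(b)}$ and $v_a^{(b)}$ be the values at $a$ after deleting $b$. Put $m^+=\max(m_a,m_a^{(b)})$, define $\hat m^+$ similarly, and let $\delta=|m_a-m_a^{(b)}|/m^+$. We claim that
$$
\big\|\sqrt{\hat m^+\delta}\big\|_s\le CD^{-1/2}.\tag{A.7}
$$
Deleting $b$ changes a null space projection by a rank-one projection.

If $a$ is a column, this gives $\sum_a|m_a-m_a^{(b)}|\le1/\gamma$, and (A.7) follows by exchangeability. If $a$ is a row, it gives $\delta\le m^+(\mathbf e^T\boldsymbol\xi)^2/\gamma$ for a unit vector $\mathbf e$ independent of $\boldsymbol\xi$. Then (A.7) follows from (2.3) and Hölder's inequality.

The same rank-one formulas give $|v_a-v_a^{(b)}|^2=Y_b\,m^+\delta$. By (2.7),
$$
\big|\sqrt\omega\,v_a-\sqrt{\omega^{(b)}}\,v_a^{(b)}\big|\le\sqrt{U_b\hat m^+\delta}+\frac{U_b}D\max\big(\sqrt\omega\,|v_a|,\sqrt{\omega^{(b)}}\,|v_a^{(b)}|\big).
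$$
The bounds on $L_2$ and $L_1$ give
$$
n|L(tm_a)-L(tm_a^{(b)})|\le C(1+t)\big(1+\sqrt{m^+}\big)\sqrt{m^+\delta},
$$
$$
|L_1(tm_a)-L_1(tm_a^{(b)})|\le C(1+t)(1+m^+)\delta .
$$
Combine these with (A.1) and (A.7). Deleting $b$ then changes $Q_0$ and $Q_1$ by $O((1+t)D^{-1/2})$ in $L^s$. The summand $a=b$, if present, contributes only $O((1+t)/n)$. This proves (iii). $\square$

### A.3. Smoothing of the underlying random variables

Let $D\ge D_0$, and let $\mathbf X_k^0$ be the array $\mathbf X_k$ without its Gaussian term. Then $\|\mathbf X_k-\mathbf X_k^0\|=O_P(n^{-3})$. Lemma 3 gives $\|G\|\le\operatorname{tr}G=O_P(n^2)$.

Hence $\mathbf X_k^0$ has full rank with probability tending to one, and the two null space projections differ by $O_P(n^{-2})$ in norm. The corresponding values of $W_k$ differ by $O_P(1/n)$, which is negligible in every limit above. Finally, $\mathcal S$ is invertible whenever $\mathbf X_p^0$ has full rank and $W_p>0$.
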